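\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cp}{cp}

\begin{document}

\title{Counting Defective Parking Functions by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m$ drivers enter a one-way car park with $n$ spaces, each taking the
first free space at or after a chosen one and leaving if there is none.
Cameron, Johannsen, Prellberg and Schweitzer showed that the choices for which
at least $k$ drivers leave are counted by a partial sum of Abel's binomial
identity.

We prove this by computing in two ways the average number of drivers who
choose one given space. The proof needs no generating function, induction or
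circular car park, and it does not assume the number of ordinary parking
functions. The same idea, applied to tuples of drivers, gives the limiting
distribution of the number of drivers who leave, without Stirling's formula or
any integral.
\end{abstract}

\section{Introduction}

The spaces of a car park are labelled by $[n]=\{1,\dots,n\}$. An
\emph{assignment} specifies a chosen space for each of $m$ drivers. One after
another, the drivers take the first free space whose label is at least that of
their choice, and those who find none leave. The number who leave is the
\emph{defect}, and assignments of defect zero are \emph{parking functions}.
What is the number $\cp(n,m,k)$ of assignments of defect $k$?

The case $k=0$ goes back to Konheim and Weiss~\cite{KW}. The general answer is
the main theorem of Cameron, Johannsen, Prellberg and
Schweitzer~\cite[Theorem~6]{CJPS}, who obtained it by the kernel method and
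Lagrange inversion. As they explain, it also follows from the enumeration of
generalized parking functions by Pitman and Stanley~\cite{PS} and
Yan~\cite{Yan}. The same sums occur in the theory of one-sided
Kolmogorov--Smirnov statistics~\cite{BT,Pyke}.

The simplest earlier proof that we know is the alternative proof
in~\cite{CJPS}, based on an observation of Di Francesco; a special case
reappears in~\cite{BKKOT}. It has two stages. The first cuts the car park at
its $\ell$-th empty space, where $\ell=n-m+k$, and reduces the problem to
counting parking functions in a shorter car park. The second solves that
problem by Pollak's method~\cite{FR}: one defines a new parking process on a
circle, identifies parking functions with the circular assignments that leave
an extra space empty, and uses the fact that the process commutes with
rotation.

In this paper we keep Di Francesco's cut and show that it makes the second
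stage unnecessary. The point is that \emph{when $d$ drivers choose freely
among $d$ spaces, each space is chosen once on average}. Applied to the spaces
just beyond the cut, this remark gives each term of the formula directly
(Theorem~\ref{thm:main}). The number of parking functions and Abel's identity
come out as consequences.

The factor $\ell/p$ in our proof is the one in the ballot and hitting time
theorems. We use neither theorem, nor their usual proofs by rotation or
induction~\cite{HK,Renault}. Our averaging step is closer in spirit to the
proofs of the ballot theorem that count bad sequences by looking at the vote
at one end (see~\cite{Renault}), and to first-passage integral equations whose
kernel vanishes for a straight boundary~\cite{BNR}. We have not seen it in the
form given here.

We then turn to the limit law for the defect~\cite[Theorem~8]{CJPS}, which was
derived there by approximating each summand and evaluating an integral. We
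show instead that the probability of defect at least $k$ is close to the
single product $m(m-1)\cdots(m-2k)/n^{2k+1}$. This comparison is a form of the
approximate reflection principle, which Ford~\cite{Ford} used to obtain
sharper estimates for the analogous continuous problem.

\section{An Empty Space}

\begin{definition}
Fix an integer $\ell\ge1$. Given an assignment, let $Q$ be the $\ell$-th
smallest label of a space that stays empty, or $Q=\infty$ if fewer than $\ell$
spaces stay empty.
\end{definition}

The cut rests on the following observation.

\begin{lemma}\label{lem:cut}
If $Q=q\le n$, then exactly $q-\ell$ drivers choose a space in $[q]$.
Moreover, $Q$ does not change if the other drivers replace their choices by
arbitrary spaces beyond $q$.
\end{lemma}

\begin{proof}
Nobody drives past an empty space, so the drivers who choose in $[q]$ are the
$q-\ell$ drivers who park in $[q]$. The others start their search beyond $q$
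and have no effect on~$[q]$.
\end{proof}

\section{An Explicit Formula}

We use the notation of~\cite{CJPS} and the convention $0^0=1$.

\begin{definition}
For integers $n,m,k\ge0$, put $\ell=n-m+k$ and
\[
S(n,m,k)=
\begin{cases}
n^m&\text{if }\ell\le0,\\[1ex]
\displaystyle\sum_{i=0}^{m-k}\binom mi\,\ell\,(\ell+i)^{i-1}(m-k-i)^{m-i}
&\text{if }\ell\ge1.
\end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:main}
For all integers $n,m,k\ge0$, exactly $S(n,m,k)$ assignments have defect at
least $k$. Hence $\cp(n,m,k)=S(n,m,k)-S(n,m,k+1)$.
\end{theorem}

\begin{proof}
At least $k$ drivers leave if and only if at least $\ell=n-m+k$ spaces stay
empty. For $\ell\le0$ this always holds, and for $\ell\ge1$ it says that
$\ell\le Q\le n$.

Let $\ell\ge1$, fix $p=\ell+i$ in this range, and let $B$ be the set of the
$\binom mi p^i(n-p)^{m-i}$ assignments in which exactly $i$ drivers choose in
$[p]$. They all have $Q\le p$, since only those $i$ drivers can park in $[p]$,
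and by Lemma~\ref{lem:cut} they include all assignments with $Q=p$.

Averaged over $B$, the number of drivers who choose space $p$ is $i/p$. Now
split $B$ according to the value of $Q$.
\begin{itemize}
\item If $Q=p$, then nobody chooses $p$.
\item If $Q=q<p$, then by Lemma~\ref{lem:cut} exactly $i-(q-\ell)=p-q$ drivers
choose among the $p-q$ spaces $q+1,\dots,p$, and their choices among these
spaces are unrestricted. So on average one driver chooses $p$.
\end{itemize}
Thus exactly $\frac ip|B|$ members of $B$ have $Q<p$. The rest have $Q=p$,
that is,
\begin{equation}\label{eq:term}
\#\{Q=p\}=\frac{\ell}{p}\,|B|=\binom mi\,\ell\,p^{\,i-1}(n-p)^{m-i}.
\end{equation}
Since $n-p=m-k-i$, summing over $0\le i\le m-k$ gives $S(n,m,k)$.
\end{proof}

To illustrate the averaging, take $n=p=3$, $m=i=2$ and $\ell=1$. Then $B$
consists of all nine assignments. Space $3$ is chosen $\frac23\cdot9=6$ times
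in total, and six assignments have $Q<3$:
\[
\begin{array}{l|c|c|c}
 & Q=1 & Q=2 & Q=3\\ \hline
\text{assignments} & 22,\ 23,\ 32,\ 33 & 13,\ 31 & 11,\ 12,\ 21\\
\text{drivers choosing space }3 & 0,\ 1,\ 1,\ 2 & 1,\ 1 & 0,\ 0,\ 0
\end{array}
\]

The classical count is one instance of~\eqref{eq:term}. For $m\le n$, use
$n+1$ spaces and $\ell=n+1-m$. The assignments with $Q=n+1$ are the parking
functions on $n$ spaces, so there are $(n+1-m)(n+1)^{m-1}$ of them.

\section{Abel's Binomial Identity}

The derivation of~\eqref{eq:term} used only that $\ell\ge1$, $0\le i\le m$ and
$p=\ell+i\le n$. In a long enough car park it therefore yields the complete
Abel sum.

\begin{corollary}
For every integer $m\ge0$, as polynomials in $a$ and $b$,
\[
\sum_{i=0}^m\binom mi\,a\,(a+i)^{i-1}(b-i)^{m-i}=(a+b)^m .
\]
\end{corollary}

\begin{proof}
It suffices to check this for integers $a\ge1$ and $b\ge m$. With $\ell=a$ and
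$n=a+b$, all $n^m$ assignments satisfy $a\le Q\le a+m$. Now
sum~\eqref{eq:term} over $0\le i\le m$.
\end{proof}

\section{Asymptotics}

Let $n,k\ge1$ and $\ell=n-m+k\ge1$, and pick an assignment uniformly at
random. Write $\pi(d)$ for the probability that $Q=n-d$. Then $\pi(0)=0$,
because by Lemma~\ref{lem:cut} the event $Q=n$ would force $m=n-\ell=m-k$. So
the probability of defect at least $k$ is
\[
\frac{S(n,m,k)}{n^m}=\sum_{d\ge1}\pi(d).
\]
We shall not need the explicit value of $\pi(d)$. It is enough to count once
more the drivers who choose one space. Write $(z)_s=z(z-1)\cdots(z-s+1)$.

\begin{lemma}\label{lem:tuples}
For every integer $s>k$,
\[
\sum_{d\ge1}\pi(d)\,\frac{(d+k)_s}{d^s}=\frac{(m)_s}{n^s}.
\]
\end{lemma}

\begin{proof}
The right side is the expected number of ordered $s$-tuples of distinct
drivers who all choose space $n$. If such a tuple exists, then at most
$m-k-1=n-1-\ell$ drivers choose in $[n-1]$, so $Q<n$. Given $Q=n-d$ with
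$d\ge1$, Lemma~\ref{lem:cut} shows that exactly $m-(n-d-\ell)=d+k$ drivers
choose among the last $d$ spaces, and that they do so independently and
uniformly. The conditional expectation is therefore $(d+k)_s/d^s$.
\end{proof}

For $s=2k+1$ the factors of $(d+k)_s$ are symmetric about $d$, so the weight
of $\pi(d)$ is close to $1$ unless $d$ is small. The case $s=k+1$ controls the
error.

\begin{lemma}\label{lem:bound}
We have
\[
0\le\frac{S(n,m,k)}{n^m}-\frac{(m)_{2k+1}}{n^{2k+1}}
\le\frac{2}{\sqrt k}\cdot\frac{(m)_{k+1}}{n^{k+1}}.
\]
\end{lemma}

\begin{proof}
The ratio $(d+k)_{2k+1}/d^{2k+1}=\prod_{j=1}^k(1-j^2/d^2)$ vanishes for
$1\le d\le k$, and lies between $\max(0,1-k^3/d^2)$ and $1$ for $d>k$. Also,
$(d+k)_{k+1}/d^{k+1}=\prod_{j=1}^k(1+j/d)\ge k^2/(2d)$. So for all $d\ge1$,
\[
0\le1-\frac{(d+k)_{2k+1}}{d^{2k+1}}
\le\min\Bigl(1,\frac{k^3}{d^2}\Bigr)
\le\frac{k^{3/2}}{d}
\le\frac{2}{\sqrt k}\cdot\frac{(d+k)_{k+1}}{d^{k+1}}.
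\]
Multiply by $\pi(d)$, sum over $d$, and apply Lemma~\ref{lem:tuples} with
$s=2k+1$ and $s=k+1$.
\end{proof}

\begin{theorem}\label{thm:limit}
Fix real numbers $x>0$ and $y$, and put $k=\lfloor x\sqrt n\rfloor$ and
$m=n+\lfloor y\sqrt n\rfloor$. Then
\[
\lim_{n\to\infty}\frac{S(n,m,k)}{n^m}=
\begin{cases}
e^{-2x(x-y)}&\text{if }x>y,\\
1&\text{if }x\le y.
\end{cases}
\]
\end{theorem}

\begin{proof}
If $x\le y$, then $\ell\le0$ and the ratio equals $1$. If $x>y$, then
$\ell=(x-y)\sqrt n+O(1)$, so Lemma~\ref{lem:bound} applies for large $n$. Its
upper bound tends to zero, since $k\to\infty$ and
$(m)_{k+1}/n^{k+1}\le e^{(k+1)(m-n)/n}=O(1)$. Finally,
\[
\frac{(m)_{2k+1}}{n^{2k+1}}
=\prod_{j=-k}^{k}\Bigl(1-\frac{\ell+j}{n}\Bigr)
=\exp\Bigl(-\frac{(2k+1)\ell}{n}+O(n^{-1/2})\Bigr)
\longrightarrow e^{-2x(x-y)}.\qedhere
\]
\end{proof}

The case $y=0$ is the Rayleigh law for the defect of $n$ drivers in $n$
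spaces.

\section{Conclusion}

Both the exact formula and the limit law of~\cite{CJPS} follow from the
freedom of the choices made beyond an empty space. Counting the drivers who
choose a given space proves the first, and counting tuples of them proves the
second. For the exact formula, where a short proof already existed, the saving
is in what is needed: one average, taken in the original car park, replaces
the separate enumeration of parking functions and the circular process behind
it. For the limit law, the asymptotic analysis of an Abel sum is replaced by
that of a single product.

\end{document}
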